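\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\gen}[1]{\langle #1\rangle}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\title[Free amalgamation and universal nilpotent groups]{Free amalgamation and universal nilpotent groups of finite exponent}
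\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G_{c,n}$ be the class of $c$-nilpotent groups of exponent dividing $n$. For a prime $n>c$, A.~Baudisch used free amalgamation to obtain a countable universal group in $\G_{c,n}$ with a stationary independence relation and a universal automorphism group. We determine all pairs $(c,n)$ for which such a group exists. For $n=p^k$ these are the pairs with $p>c$ and $\frac1c+\frac1k>\frac12$, and for $p=2$ also those with $k=1$, with $c=2$, and with $c=3$, $k\le6$. For the remaining pairs there is no countable universal group at all. The same list describes when the theory of $\G_{c,n}$ has an $\aleph_0$-categorical model companion.
\end{abstract}
\maketitle

\section{Introduction}

Let $\G_{c,n}$ be the class of groups of nilpotency class at most $c$ and exponent dividing $n$. A countable $G_0\in\G_{c,n}$ is \emph{universal} if every countable $G\in\G_{c,n}$ embeds into it. We call an embedding \emph{extensive} if there is a continuous homomorphism $\Aut(G)\to\Aut(G_0)$ that sends each automorphism to an extension of it. Such a homomorphism is an embedding of topological groups. So if every countable $G$ has an extensive embedding, then $\Aut(G_0)$ is universal for all the groups $\Aut(G)$.

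A.~Baudisch \cite{Bau14} showed that free amalgamation in a Fra\"{\i}ss\'e limit gives a stationary independence relation in the sense of \cite{TZ13}. By I.~M\"uller's theorem \cite{Mue16} the automorphism group is then universal. He applied this to $\G_{c,p}$ for primes $p>c$, with predicates for a Lazard series. Amalgamation for these groups goes back to B.~Maier \cite{Mai89}. C.~d'Elb\'ee, I.~M\"uller, N.~Ramsey and D.~Siniora gave two constructions of the free amalgam \cite{DMRS23,DMRS26}, again for prime exponent $p>c$. For $c\le2$ and any $n$ the theory of $\G_{c,n}$ has a model companion by D.~Saracino and C.~Wood \cite{SW79}. Y.~Ishida, R.~Mizuno and K.~Takeuchi recently proved the same for $\G_{3,3}$ \cite{IMT26}. Universal nilpotent groups are also the subject of \cite{Mai88} and of the article doi:10.1007/BF01236866; we have not seen the full text of these two papers.

We find the exact range of Baudisch's theorem. A countable universal group exists in $\G_{c,n}$ if and only if every factor $p^k$ in the prime factorization of $n$ satisfies
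\begin{equation}\label{list}
\begin{array}{ll}
&p>c\ \text{ and }\ \frac1c+\frac1k>\frac12,\\[3pt]
\text{or}&p=2\ \text{ and }\ \bigl(k=1,\ \text{ or }\ c=2,\ \text{ or }\ c=3\text{ and }k\le6\bigr).
\end{array}
\end{equation}
In that case there is an $\aleph_0$-categorical one, with a Lazard series and a stationary independence relation, into which every countable $G\in\G_{c,n}$ embeds extensively (Theorem~\ref{main}). Besides $k=1$ and $c\le2$, the list contains the exponent $p^2$ for every class $c<p$, the five pairs $(c,k)=(3,3),(3,4),(3,5),(4,3),(5,3)$ for $p>c$, and class $3$ with exponent $4,8,16,32$ or $64$. On the other hand there is no countable universal group of exponent $3$. In particular the model companion of \cite{IMT26} is not $\aleph_0$-categorical.

In Sections 2 and 3 we extend the general theory of \cite{Bau14} to classes where amalgamation is only assumed over strong substructures. In Section 4 we prove such an amalgamation theorem for filtered Lie rings over $\Z/p^k$, for all $k$ and all $p>c$. The inequality $\frac1c+\frac1k>\frac12$ is needed to bound the size of strong substructures. It comes from V.~Plahotnik's theorem on chains of subgroups of finite abelian groups. Section 5 treats $2$-groups of class at most $3$, where there is no Lazard correspondence. Sections 6 and 7 give two obstructions to universality, which together exclude all other pairs. The last section combines the results.

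We write $[x,y]=x^{-1}y^{-1}xy$, longer commutators are left-normed, and $\gamma_i$ is the lower central series. A \emph{Lazard series} of length $c$ is a chain $G=G_1\supseteq\dots\supseteq G_{c+1}=1$ with $[G_i,G_j]\subseteq G_{i+j}$, where $G_i=1$ for $i>c$. We often use the Hall--Petrescu formula
\begin{equation}\label{HP}
x^my^m=(xy)^m\prod_{j\ge2}\tau_j^{\binom mj},\qquad \tau_j\in\gamma_j(\gen{x,y}),\quad \tau_2\equiv[x,y]\bmod\gamma_3 .
\end{equation}

\section{Free amalgamation over strong substructures}

Let $\J$ be a class of groups or of Lie rings with finitely many unary predicates for subgroups. We assume that $\J$ is a quasivariety whose finitely generated members are finite. Homomorphisms preserve the predicates, and embeddings also reflect them. All colimits exist in $\J$; they are given by generators and relations. For homomorphisms $B\to A$ and $B\to C$ we denote the pushout by $A\otimes_BC$. It is finite if $A$ and $C$ are. If it contains $A$ and $C$ with intersection $B$, it is the free amalgam of \cite{Bau14}.

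\begin{definition}
A \emph{notion of strong embedding} for $\J$ is a class of embeddings with the first three of the following properties. We write $B\le A$ for a strong inclusion. The notion is \emph{bounded} if it also has the fourth property.
\begin{description}
\item[Comp] Isomorphisms and composites of strong embeddings are strong. If $f,g$ are homomorphisms and $g\circ f$ is strong, then $f$ is strong.
\item[Am] If $B\le A$ and $B\le C$, there are strong embeddings of $A$ and $C$ into some $D\in\J$ that agree on $B$.
\item[Loc] If $B$ is finite and $M$ is a directed union of substructures $M_i\ge B$, then $B\le M$.
\item[Bd] For every $m$ there is an $s$ such that for all $X\subseteq M\in\J$ with $|X|\le m$ there are $M'\ge M$ and $B\le M'$ with $X\subseteq B$ and $|B|\le s$.
\end{description}
\end{definition}

In {\bf Bd} we do not ask that $B\subseteq M$. We fix a notion of strong embedding.

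\begin{lemma}\label{push}
\begin{enumerate}
\item If there is a homomorphism $M'\to M$ that is the identity on $M\subseteq M'$, then $M\le M'$. In particular the trivial substructure is strong.
\item Let $B\to A$ and $B\to C$ be homomorphisms. If $A$ and $C$ have strong embeddings into some $D$ that agree on $B$, then $A$ and $C$ are strong in $A\otimes_BC$. This holds in particular if $B\le A$ and $B\le C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply {\bf Comp} to $M\to M'\to M$ and to $A\to A\otimes_BC\to D$.
\end{proof}

\begin{definition}
A countable $M_0\in\J$ is \emph{rich} if every finite subset lies in a finite strong substructure, and for all finite $B\le M_0$ and all finite $A\ge B$ there is a strong embedding of $A$ into $M_0$ over $B$.
\end{definition}

The usual Fra\"{\i}ss\'e construction and back-and-forth argument give the following. {\bf Loc} ensures that the members of the constructed chain are strong in its union.

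\begin{fact}\label{rich}
A rich structure $M_0$ exists and is unique up to isomorphism. Isomorphisms between finite strong substructures of $M_0$ extend to automorphisms.
\end{fact}

\section{Stationary independence and extension of automorphisms}

The letters $X,Y,Z,W$ denote enumerated finite subsets of the rich structure $M_0$. By a type we mean an orbit of $\Aut(M_0)$. This is the usual notion if $M_0$ is $\aleph_0$-categorical.

\begin{definition}[\cite{TZ13}]
A relation $X\ind_YZ$ is a \emph{stationary independence relation} if it satisfies:
\begin{description}
\item[Inv] It depends only on $\tp(XYZ)$.
\item[Mon] If $X\ind_YZW$, then $X\ind_YZ$ and $X\ind_{YZ}W$.
\item[Trans] If $X\ind_YZ$ and $X\ind_{YZ}W$, then $X\ind_YZW$.
\item[Sym] If $X\ind_YZ$, then $Z\ind_YX$.
\item[Ex] For all $X,Y,Z$ there is an $X'$ with $\tp(X'Y)=\tp(XY)$ and $X'\ind_YZ$.
\item[Stat] If $X\ind_YZ$, then $\tp(XY)$ and $\tp(YZ)$ determine $\tp(XYZ)$.
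\end{description}
\end{definition}

The next theorem extends \cite[Theorem 3.4]{Bau14}. The base $Y$ need not generate a strong substructure.

\begin{theorem}\label{sir}
$M_0$ has a stationary independence relation.
\end{theorem}
\begin{proof}
Choose finite $A,C\le M_0$ with $XY\subseteq A$ and $YZ\subseteq C$. By Lemma~\ref{push}, $A$ and $C$ are strong in $D=A\otimes_{\gen Y}C$. Embed $D$ strongly into $M_0$, and let $t(X,Y,Z)$ be the type of the images of $X\subseteq A$, $Y$ and $Z\subseteq C$. By Fact~\ref{rich} it does not depend on the embedding. If we enlarge $A$ to $A'\le M_0$, then $D$ is replaced by its strong extension $A'\otimes_AD$, and likewise for $C$. Hence $t(X,Y,Z)$ does not depend on $A$ and $C$, and it is determined by $\tp(XY)$ and $\tp(YZ)$. Define
\[X\ind_YZ\quad\text{if and only if}\quad\tp(XYZ)=t(X,Y,Z).\]
Then {\bf Inv}, {\bf Sym} and {\bf Stat} are clear. For {\bf Ex} embed $D$ strongly over $C$.

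For {\bf Trans} assume $X\ind_YZ$ and $X\ind_{YZ}W$. By the first assumption we can choose $A$ and $C$ such that $D=\gen{A,C}\le M_0$. Let $E\le M_0$ be finite and contain $YZW$. By the second assumption $\tp(XYZW)$ is the type computed in
\[D\otimes_{\gen{YZ}}E=A\otimes_{\gen Y}E',\qquad\text{where } E'=C\otimes_{\gen{YZ}}E .\]
Since $E\le E'$, we can embed $E'$ strongly into $M_0$ over $E$. So this type is $t(X,Y,ZW)$. Finally {\bf Mon} follows from the other axioms by \cite[Lemma 3.2]{Bau14}.
\end{proof}

For automorphisms we adapt the Kat\v{e}tov construction of \cite{Mue16,KM17}.

\begin{theorem}\label{katetov}
If {\bf Bd} holds, then $\Aut(M_0)$ has finitely many orbits on $m$-tuples for every $m$, and every countable $M\in\J$ has an extensive embedding into $M_0$.
\end{theorem}
\begin{proof}
Fix representatives for the countably many isomorphism types of pairs $B\subseteq A$ of finite structures. Let $\Delta$ be the set of all $\delta=(B\subseteq A,h)$, where $h:B\to M$ is an embedding such that both $M$ and $A$ are strong in $M_\delta=M\otimes_BA$. Let $K(M)$ be the colimit of all $M_\delta$ over $M$. By Lemma~\ref{push} the colimits of the finite subfamilies form a directed system of strong embeddings, and $K(M)$ is their union. By {\bf Loc} the finite strong substructures of $M$ and all the attached copies of the structures $A$ are strong in $K(M)$. Lemma~\ref{push} now gives:
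\begin{enumerate}
\item[(a)] If $B\le M$ and $A\ge B$ is finite, then $A$ embeds strongly into $K(M)$ over $B$.
\item[(b)] Every $X\subseteq M$ with $|X|\le m$ lies in some $A\le K(M)$ with $|A|\le s$.
\end{enumerate}
For (b) take $A$ from {\bf Bd} and $B=\gen X$. By {\bf Loc} and {\bf Comp} the union of $M\subseteq K(M)\subseteq K(K(M))\subseteq\cdots$ is rich. By (b) and Fact~\ref{rich} there are finitely many orbits of $m$-tuples.

An automorphism $\sigma$ of $M$ permutes $\Delta$ by $h\mapsto\sigma h$. We extend $\sigma$ to $K(M)$ by mapping the copy of $A$ with index $\delta$ identically onto the copy with index $\sigma\delta$. This is a homomorphism $\Aut(M)\to\Aut(K(M))$. It is continuous, because that copy is fixed pointwise as soon as the finite set $h(B)$ is. Iteration gives the extensive embedding.
\end{proof}

\section{Filtered Lie rings over $\Z/p^k$}

Let $R=\Z/p^k$. A \emph{filtered module} of length $l$ is an $R$-module with submodules $M=M_1\supseteq\dots\supseteq M_{l+1}=0$. Morphisms are linear maps that preserve the filtration. Direct summands and split maps are meant in this category. Submodules and quotients carry the induced filtration. The pushout $A\oplus_BC$ is filtered by the $A_i+C_i$. From now on a size is \emph{bounded} if it has a bound depending only on $p$, $k$, the length, and the size of the given finite set $X$.

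\begin{fact}[{\cite{Pla76}; see also \cite[Theorem 1.3]{Sim02}}]\label{plah}
There are only finitely many indecomposable finite filtered $\Z/p^k$-modules of length $l$, up to isomorphism, if and only if $\frac1{l+1}+\frac1k>\frac12$.
\end{fact}

\begin{lemma}\label{summand}
If $\frac1{l+1}+\frac1k>\frac12$, then every finite subset $X$ of a filtered module $M$ of length $l$ lies in a direct summand of bounded size.
\end{lemma}
\begin{proof}
Let $M$ be finite, and decompose it into indecomposables. Call two copies of the same indecomposable equivalent if each element of $X$ has equal coordinates in them. The number of classes is bounded. The diagonal of a class is a summand of the sum of that class, and the sum of these diagonals contains $X$.

Now let $M$ be arbitrary. For each finite submodule $N\supseteq X$ choose a summand $Z_N\supseteq X$ of $N$ of least size. An endomorphism of $Z_N$ that fixes $X$ pointwise has an idempotent power, so by minimality it is an automorphism. The sizes are bounded, so one isomorphism type of $Z_N$ over $X$ occurs for a cofinal set of $N$. Fix $Z=Z_{N_0}$ of this type. For $N\supseteq N_0$ in the cofinal set, $Z\to N\to Z_N\cong Z$ fixes $X$ and is therefore an automorphism. So $N$ has a retraction onto $Z$. Since $Z$ is finite, compactness gives a retraction of $M$ onto $Z$.
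\end{proof}

For the rest of this section let $p>c$. Let $\J$ be the class of Lie algebras over $R$ that are filtered modules of length $c$ with $[L_i,L_j]\subseteq L_{i+j}$.

\begin{definition}
An embedding $B\to A$ in $\J$ is \emph{strong} if $B/B_c\to A/A_c$ is a split map of filtered modules.
\end{definition}

{\bf Comp} is clear, and {\bf Loc} follows by compactness. For $k=1$ all embeddings are strong.

For the next two proofs we also allow filtrations that begin with $M=M_0\supseteq M_1$, and we give $R$ the filtration $R_0=R$, $R_1=0$. Tensor products, the symmetric algebra $S(L)$ and the enveloping algebra $U(L)$ are filtered by adding the indices of the factors, and they are \emph{always taken modulo their term of index $c+1$}. This tensor product is associative and distributes over direct sums, and $S(M\oplus N)=S(M)\otimes S(N)$. We write $S^+$ and $U^+$ for the augmentation ideals.

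\begin{lemma}\label{pbw}
For $L\in\J$ the symmetrization $\sym:S(L)\to U(L)$ is an isomorphism of filtered modules. If $B$ is a subalgebra of $A\in\J$ and $A=B\oplus A'$ as filtered modules, then $u\otimes s\mapsto u\cdot\sym(s)$ is an isomorphism of filtered left $U(B)$-modules $U(B)\otimes S(A')\to U(A)$.
\end{lemma}
\begin{proof}
Let $F$ be a free Lie algebra over $\Z[1/c!]$ on $x_1,x_2,\dots$. By the Poincar\'e--Birkhoff--Witt theorem, $\sym$ maps $\bigoplus_{r\le c}S^r(F)$ bijectively onto the span of the products of at most $c$ elements of $F$. For $r\le c$ let $P_r$ be the preimage of $x_1\cdots x_r$. It is multilinear in $x_1,\dots,x_r$, and it equals the commutative product plus terms of smaller symmetric degree.

Evaluation of the $P_r$, with $P_r=0$ for $r>c$, gives a morphism from the tensor algebra of $L$ to $S(L)$. It satisfies
\[P_r(\dots,x,y,\dots)-P_r(\dots,y,x,\dots)=P_{r-1}(\dots,[x,y],\dots).\]
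For $r\le c$ this holds because it holds for $F$, and for $r>c$ both sides vanish. So we get a morphism $U(L)\to S(L)$. It is inverse to $\sym$, again because this is so for $F$.

If we identify both sides of the second map with $S(A)$, it is the identity plus a morphism that lowers the symmetric degree. So it is an isomorphism.
\end{proof}

The following proof uses an action on reduced words, as in van der Waerden's argument for free products.

\begin{theorem}\label{lieam}
Let $B\le A$ and $B\le C$ in $\J$. There is an amalgam $D\in\J$ of $A$ and $C$ over $B$ in which $A\oplus_BC$ is a direct summand. In particular {\bf Am} holds, and $\J$ has free amalgamation over strong subalgebras.
\end{theorem}
\begin{proof}
\emph{Split case.} Assume $A=B\oplus A'$ and $C=B\oplus C'$ as filtered modules. We construct $D$ and a retraction $\rho:D\to A\oplus_BC$ with the additional property
\begin{equation}\label{rho}
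\rho([D,D])\subseteq[A,A]+[C,C].
\end{equation}
Let $T$ be the direct sum of all tensor products in which the factors $S^+(A')$ and $S^+(C')$ alternate, including the empty product $R$. Let $T_A=R\oplus T_A^+$ be the sum of those that do not begin with $S^+(A')$. Then $T=S(A')\otimes T_A$, and by Lemma~\ref{pbw}
\[W:=U(B)\otimes T\cong U(A)\otimes T_A\]
as filtered left $U(B)$-modules. So $A$ acts on $W$. Likewise $C$ acts on $W$, and the two actions agree on $B$. Let $E_i$ be the set of linear maps $e:W\to W$ with $eW_j\subseteq W_{i+j}$ for all $j$. Then $E_1\in\J$. Let $D\subseteq E_1$ be generated by the images of $A$ and $C$.

Let $\pi$ be the projection of $W=S(B)\otimes T$ onto the summand $B\oplus A'\oplus C'=A\oplus_BC$ of symmetric degree one, and put $\rho(e)=\pi(e\cdot1)$. Then $\rho$ is a morphism and is left inverse to $A\oplus_BC\to D$.

To prove \eqref{rho} let $W^+=U^+(A)\oplus(U(A)\otimes T_A^+)$ be the part of $W$ of positive symmetric degree. For $a\in A$ we have $aW\subseteq W^+$ and
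\[aW^+\subseteq U^+(A)^2\oplus(U^+(A)\otimes T_A^+).\]
The map $\pi$ kills the second summand. Its kernel on $U^+(A)$ lies in $U^+(A)^2$, so it maps $U^+(A)^2$ into $A\cap U^+(A)^2$. This intersection is $[A,A]$, as the map from $U(A)$ to the square-zero extension $R\oplus A/[A,A]$ shows. The same holds for $C$. Since $[D,D]\cdot1\subseteq AW^++CW^+$, we obtain \eqref{rho}.

\emph{General case.} Embed $B_c$ into an injective $R$-module $I$. For $L=A,B,C$ put $\hat L=L\oplus_{B_c}I$, with $I$ central and $\hat L_i=L_i+I$ for $i\le c$. Every linear map into $I$ preserves the filtration. Hence a linear retraction $\hat B\to I$ gives an isomorphism $\hat B\cong I\oplus B/B_c$ of filtered modules. Its first component extends to $\hat A$ since $I$ is injective, and its second component extends since $B\le A$. So $\hat B$ is a summand of $\hat A$, and similarly of $\hat C$.

The split case gives $\hat D$ and $\rho$. Let $D\subseteq\hat D$ be generated by $A$ and $C$, so that $D=A+C+[D,D]$. Since $[\hat A,\hat A]\subseteq A$ and $[\hat C,\hat C]\subseteq C$, formula \eqref{rho} shows that $\rho$ maps $D$ into the submodule $A+C$ of
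\[\hat A\oplus_{\hat B}\hat C=(A\oplus_BC)\oplus_{B_c}I.\]
With its induced filtration this submodule is $A\oplus_BC$.

Finally $A$ embeds into $A\oplus_BC$, and a retraction $C/C_c\to B/B_c$ splits this embedding modulo the terms of index $c$. So $A\le D$, and similarly $C\le D$.
\end{proof}

To get {\bf Bd} we cannot simply alternate between Lemma~\ref{summand} and closure under the bracket, since each step may destroy the previous one. Instead we move the subalgebra inside an extension of $M$.

\begin{lemma}\label{liebd}
If $\frac1c+\frac1k>\frac12$, then {\bf Bd} holds.
\end{lemma}
\begin{proof}
Let $X\subseteq M$ be finite. By induction on $i\le c-1$ we find an extension $M'$ with a homomorphic retraction onto $M$, and a bounded subalgebra $B\supseteq X$ of $M'$, such that $B/B_{i+1}$ is a summand of $M'/M'_{i+1}$. The case $i=c-1$ gives {\bf Bd}. For $i=0$ take $M'=M$ and $B=\gen X$.

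For the step from $i-1$ to $i$ we may assume that $B\subseteq M$ and that $B/B_i$ is a summand of $M/M_i$. Let bars denote quotients by the terms of index $i+1$. By Lemma~\ref{summand}, $\bar B$ lies in a bounded summand $Z$ of $\bar M$. Choose a bounded subalgebra $C\supseteq B$ of $M$ with $Z\subseteq\bar C$. The projection onto $Z$ is a morphism $\tau:\bar M\to\bar C$ that fixes $\bar B$.

Among the algebras of length $i$, $\bar B$ is strong in $\bar M$ and hence in $\bar C$. Theorem~\ref{lieam} for length $i$ gives embeddings $f:\bar M\to D$ and $g:\bar C\to D$ that agree on $\bar B$, such that $\bar M\oplus_{\bar B}\bar C$ is a summand of $D$. The morphism $(\tau,\mathrm{id})$ from this summand to $\bar C$ shows that $g$ splits.

Put $M'=M\times D$. Embed $M$ by $x\mapsto(x,f\bar x)$ and $C$ by $x\mapsto(x,g\bar x)$. These embeddings agree on $B$, and the first projection is a retraction onto $M$. Since $g$ splits, the new copy of $C$ is as required.
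\end{proof}

Since $p>c$, the Lazard correspondence \cite[Chapter 10]{Khu98} identifies $\G_{c,p^k}$ with the class of Lie algebras over $R$ of class at most $c$. It preserves underlying sets, homomorphisms, substructures, Lazard series and the lower central series. Therefore we have:

\begin{cor}\label{lazard}
For $p>c$ and every $k$, the groups in $\G_{c,p^k}$ with a Lazard series of length $c$ have a notion of strong embedding. It is bounded if $\frac1c+\frac1k>\frac12$.
\end{cor}

\section{$2$-groups of class two and three}

Let $n=2^k$ with $k\ge2$. For a group $G$ of exponent dividing $n$ with a Lazard series of length at most $3$, the group $G_2$ is abelian, and we write it additively. The group $V_G=G/G_2$ is a direct sum of cyclic groups. We use the following special case of Schreier's description of extensions with abelian factor group \cite[Chapter III, \S8]{Zas58}. The case of infinitely many indices follows by taking a union.

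\begin{fact}\label{schreier}
Let $V=\bigoplus_s\gen{e_s}$, where $e_s$ has finite order $d_s$. Let $D_2\supseteq D_3$ be abelian groups, and let $[\ ,\ ]:D_2\times V\to D_3$ be bilinear with $[D_3,V]=0$. Let $u_s,w_{st}\in D_2$ with $w_{ss}=0$ and $w_{ts}=-w_{st}$. There is an extension $D$ of $D_2$ by $V$, with lifts $g_s$ of the $e_s$ such that
\[[h,g_s]=[h,e_s]\quad(h\in D_2),\qquad g_s^{d_s}=u_s,\qquad[g_s,g_t]=w_{st},\]
if and only if for all $r,s,t$
\begin{gather}
[u_s,e_t]=d_sw_{st}+\tbinom{d_s}2[w_{st},e_s],\label{S1}\\
[w_{rs},e_t]+[w_{st},e_r]+[w_{tr},e_s]=0.\label{S2}
\end{gather}
These data determine $D$.
\end{fact}

We use this notation for all groups in this section. Suppose that $B$ is a common substructure of $A$ and $C$ and that $V_B$ is a summand of $V_A$ and of $V_C$. Then we choose an ordered basis of $V_B$, with lifts in $B$, and append further elements to get bases of $V_A$ and $V_C$. We call the new indices \emph{$A$-indices} and \emph{$C$-indices}.

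\begin{lemma}\label{classtwo}
Assume in this situation that the Lazard series have length $2$. Then there is an amalgam $Q$ of exponent dividing $n$, with a Lazard series of length $2$, such that $Q_2=A_2\oplus_{B_2}C_2$ and $V_Q=V_A\oplus_{V_B}V_C$.
\end{lemma}
\begin{proof}
Use Fact~\ref{schreier} with the zero bracket, with the data of $A$ and $C$, and with $w_{ij}=0$ for $A$-indices $i$ and $C$-indices $j$. By \eqref{HP} the commutator subgroups of $A$ and $C$, and hence that of $Q$, are killed by $\binom n2$. So $x\mapsto x^n$ is an endomorphism of $Q$, and it is trivial on $A$ and $C$.
\end{proof}

\begin{cor}\label{ctwo}
The groups in $\G_{2,n}$ with a Lazard series of length $2$ have a bounded notion of strong embedding.
\end{cor}
\begin{proof}
Call an embedding $B\to A$ strong if $V_B\to V_A$ splits. Lemma~\ref{classtwo} gives {\bf Am}, compactness gives {\bf Loc}, and Lemma~\ref{summand} for $l=1$ gives {\bf Bd} with $M'=M$.
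\end{proof}

Now let $c=3$, $q=n/2$ and $R=\Z/q$. The number $\binom n2$ is an odd multiple of $q$, and $n$ divides $\binom n3$. So in $G\in\G_{3,n}$ formula \eqref{HP} gives $[x,y]^q\in\gamma_3(G)^q$. Then $[x,y,z]^q=[[x,y]^q,z]=1$, and therefore $\gamma_2(G)^q=1$. Conversely, if a group of class at most $3$ satisfies $\gamma_2^q=1$, then $x\mapsto x^n$ is an endomorphism of it.

Let $\J$ be the class of all $G\in\G_{3,n}$ with a Lazard series of length $3$ such that $G_2$ and $V_G$ have exponent dividing $q$. Every $G\in\G_{3,n}$ becomes a member of $\J$ by
\begin{equation}\label{canon}
G_2=\gamma_2(G)G^q,\qquad G_3=\gamma_3(G).
\end{equation}
Indeed $[G_2,G]\subseteq G_3$, and for $u\in G_2$ the homomorphism $x\mapsto[x,u]$ into $G_3$ kills $G_2$. So $G_2$ is abelian and generated by elements of order dividing $q$.

We replace the additive group of the Lie ring by a filtered version of Passi's quadratic construction \cite{Pas79}. Let $Z$ be a filtered $R$-module of length $2$. A map $\varphi:G/G_3\to Z$ is \emph{quadratic} if $\varphi(G_2)\subseteq Z_2$ and
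\[\varphi(gh)=\varphi(g)+\varphi(h)+g*h\]
for a bilinear map $*:V_G\times V_G\to Z_2$. Let $g\mapsto\{g\}\in P(G)$ be the universal quadratic map. Then $P$ is a functor, and $P(G)/P(G)_2=V_G$.

\begin{lemma}\label{pres}
$P(G)$ is the $R$-module generated by the module $G_2/G_3$ and by elements $x_s=\{g_s\}$ and $y_{st}=g_s*g_t$ for $s\le t$, with the defining relations
\[d_sy_{st}=d_ty_{st}=0,\qquad d_sx_s+\tbinom{d_s}2y_{ss}=u_s .\]
The submodule $P(G)_2$ is generated by $G_2/G_3$ and the $y_{st}$.
\end{lemma}
\begin{proof}
Every quadratic map satisfies these relations and, for $h\in G_2$, the formula
\[\varphi\Bigl(\prod_sg_s^{m_s}\cdot h\Bigr)=\sum_sm_sx_s+\sum_s\tbinom{m_s}2y_{ss}+\sum_{s<t}m_sm_ty_{st}+h .\]
Conversely the relations make this formula well defined. It gives a quadratic map with $e_s*e_t=y_{st}$ and $e_t*e_s=y_{st}+w_{ts}$ for $s\le t$.
\end{proof}

Since $[gg',h]=[g,h][g,h,g'][g',h]$, the commutator is quadratic in each variable, with values in $G_2\supseteq G_3$. So it induces a bilinear map $\kappa_G:P(G)\times P(G)\to G_2$. This map has the following property.
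\begin{itemize}
\item[$(\dagger)$] Its value lies in the third term of the series if one argument lies in $P_2$, and it is $0$ if both do.
\end{itemize}
For the last statement note that $[u,h]$, for $u\in G_2$, and $[g,h,g']$ are additive functions of the image of $h$ in $V_G$.

We call an embedding $B\to A$ in $\J$ \emph{strong} if $P(B)\to P(A)$ is split injective. {\bf Comp} is clear. A splitting is a quadratic map from $A$ to $P(B)$ that extends $b\mapsto\{b\}$, so {\bf Loc} follows by compactness.

\begin{theorem}\label{cthree}
$\J$ satisfies {\bf Am}. If $k\le6$, it also satisfies {\bf Bd}.
\end{theorem}
\begin{proof}
{\bf Am.} Let $r_A$ and $r_C$ be retractions of $P(A)$ and $P(C)$ onto $P(B)$. They show that $V_B$ is a summand of $V_A$ and of $V_C$. Below $i$ is an $A$-index and $j$ is a $C$-index. Put $H=A_2\oplus_{B_2}C_2$, $D_3=A_3+C_3\subseteq H$ and $V=V_A\oplus_{V_B}V_C$. Define $\beta:P(A)\times P(C)\to H$ by
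\[\beta(x,y)=\kappa_A(x,r_Cy)+\kappa_C(r_Ax,y)-\kappa_B(r_Ax,r_Cy).\]
It agrees with $\kappa_A$ on $P(A)\times P(B)$ and with $\kappa_C$ on $P(B)\times P(C)$, and it satisfies $(\dagger)$. Put
\[D_2=H\oplus\bigoplus_{i,j}\gen{z_{ij}},\qquad w_{ij}=\beta(x_i,x_j)+z_{ij},\]
where $z_{ij}$ has order $\min(d_i,d_j)$. The other data $u_s,w_{st}$, and the brackets on $A_2\times V_A$ and $C_2\times V_C$, come from $A$ and $C$. The formulas
\[[h,e_j]=\beta(\{h\},x_j)\quad(h\in A_2),\qquad[h,e_i]=-\beta(x_i,\{h\})\quad(h\in C_2)\]
agree with the given brackets for $h\in B_2$. By $(\dagger)$ they complete them to a bilinear map $H/D_3\times V\to D_3$.

By $(\dagger)$ we also have $D_2/D_3=H/D_3\oplus\bigoplus\gen{w_{ij}}$, where $w_{ij}$ has order $\min(d_i,d_j)$. So we may prescribe for $[w_{ij},e_t]$ any element of $D_3$ killed by $d_i$, $d_j$ and $d_t$. We put
\[[w_{ij},e_i]=\beta(y_{ii},x_j),\qquad[w_{ij},e_j]=\beta(x_i,y_{jj}).\]
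Then \eqref{S1} for $(s,t)=(i,j)$ and $(j,i)$ follows by applying $\beta$ to the last relation of Lemma~\ref{pres}. Its other instances hold in $A$ or in $C$.

Condition \eqref{S2} is trivial if two indices coincide. It remains to consider sets of three distinct indices that contain an $A$-index and a $C$-index. The equation for such a set contains a value $[w_{ij},e_t]$ that is not yet defined and occurs for no other set. The terms already defined are killed by $d_r$, $d_s$ and $d_t$. So all these equations can be satisfied.

Fact~\ref{schreier} gives an amalgam $D$ generated by $A$ and $C$. Since $qD_2=0$, the map $x\mapsto x^n$ is an endomorphism, and so $D\in\J$. By Lemma~\ref{pres}
\[P(D)=\bigl(P(A)\oplus_{P(B)}P(C)\bigr)\oplus\bigoplus_{i,j}\gen{z_{ij}}\oplus\bigoplus_{i,j}\gen{y_{ij}} .\]
Hence $A$ and $C$ are strong in $D$.

{\bf Bd.} Let $k\le6$ and let $X\subseteq M$ be finite. By Lemma~\ref{summand} there is a bounded subgroup $B\supseteq X$ such that $V_B$ is a summand of $V_M$. Extend a basis of $V_B$ to one of $V_M$, and call the added indices new.

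\emph{Claim.} There are a bounded subgroup $C\supseteq B$ of $M$ and a morphism $\tau:P(M)\to P(C)$ that commutes with the natural maps from $P(B)$.

Since $q\le2^5$, Lemma~\ref{summand} gives a bounded summand $Z$ of $P(M)$ that contains the image of $\iota:P(B)\to P(M)$. It suffices to define $\tau$ on $Z$. That is, we have to solve in $P(C)$ the bounded system
\[\xi_z+\xi_{z'}=\xi_{z+z'}\quad(z,z'\in Z),\qquad\xi_{\iota b}=b\quad(b\in P(B)),\qquad\xi_z\in P_2\quad(z\in Z_2).\]
It has a solution in $P(M)$. Setting $y_{st}=0$ for $s<t$ and $t$ new is a morphism $P(M)\to P(M)$ that fixes the image of $\iota$. So we may assume that these generators do not occur. Write each $\xi_z$ in the remaining generators of Lemma~\ref{pres}, without any $x_s$ if $z\in Z_2$. Write each equation of the system as a linear combination of the defining relations.

Call two new indices $s,t$ equivalent if $d_s=d_t$ and they have the same coefficients in all these expressions. The number of classes is bounded, and a class with a nonzero coefficient is finite. For such a class $J$, with common order $d$, put
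\[g_J=\prod_{s\in J}g_s,\qquad u_J=\sum_{s\in J}u_s,\qquad w_J=\sum_{s<t\text{ in }J}w_{ts}.\]
Modulo $M_3$ we have $g_J^d=u_J+\binom d2w_J$ and $dw_J=0$. Let $C$ be generated by $B$, all $g_J,u_J,w_J$, and lifts of the components of the $\xi_z$ in $M_2/M_3$. In $P(C)$ the elements $x_J=\{g_J\}$ and $y_J=g_J*g_J-\{w_J\}\in P(C)_2$ satisfy
\[dy_J=0,\qquad dx_J+\tbinom d2y_J=\{u_J\}.\]
New indices enter our expressions only through the sums $\sum_Jx_s$ and $\sum_Jy_{ss}$ and the corresponding sums of defining relations. Hence substituting $x_J$ and $y_J$ for these two sums gives a solution in $P(C)$. This proves the Claim.

Let $Q$ be the amalgam of $M/M_3$ and $C/C_3$ over $B/B_3$ from Lemma~\ref{classtwo}, with maps $f:M\to Q$ and $g:C\to Q$. With $Q_3=1$ it lies in $\J$. By Lemma~\ref{pres}, $P(M)\oplus_{P(B)}P(C)$ is a summand of $P(Q)$, and $(\tau,\mathrm{id})$ shows that $P(g)$ is split injective. Therefore $x\mapsto(x,fx)$ and $x\mapsto(x,gx)$ are strong embeddings of $M$ and $C$ into $M\times Q$. They agree on $B\supseteq X$.
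\end{proof}

\section{Chains of subgroups as an obstruction}

In this section and the next let $n=p^k$. Fix an infinite set $\Pi$ of monic polynomials in $(\Z/n)[T]$ whose reductions modulo $p$ are irreducible and distinct. For $g\in\Pi$ put $\Lambda_g=(\Z/n)[T]/(g)$. For nonempty $S\subseteq\Pi$ let $\Lambda_S$ be the countable subring of $\prod_{g\in S}\Lambda_g$ generated by $T$, the idempotents $e_g$ for $g\in S$, and the inverses of the polynomials in $\Pi\setminus S$.

For each $S$ we shall construct a countable $G_S\in\G_{c,n}$ with a distinguished tuple of fixed finite length. Suppose that $U$ is a countable universal group, and embed all $G_S$ into $U$. There are uncountably many $S$, so we reach the following situation.
\begin{itemize}
\item[$(*)$] $G_S$ and $G_{S'}$ are subgroups of $U\in\G_{c,n}$ with the same distinguished tuple, and $g\in S\setminus S'$.
\end{itemize}
The contradiction will come from the fact that $g$ is invertible in $\Lambda_{S'}$ and zero in $\Lambda_g$.

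\begin{theorem}\label{negchain}
$\G_{c,p^k}$ has no countable universal group if $p>c$ and $\frac1c+\frac1k\le\frac12$, or if $p=2$, $c=3$ and $k\ge7$.
\end{theorem}
\begin{proof}
One of the following cases applies. In each we define a filtered $\Lambda$-module $M=M(\Lambda)$ with $M_c=0$, killed by a number $q$ that divides $\binom nj$ for $1\le j\le c$. Angle brackets denote $\Lambda$-spans. The first module is a version of Birkhoff's one-parameter family \cite{Bir35}.
\begin{description}
\item[I] $c=3$, $k\ge6$ (and $k\ge7$ if $p=2$), $q=p^6$. The module $M$ is obtained from $M_2=(\Lambda/p^4)u\oplus(\Lambda/p^2)w$ by adjoining $x,y$ with
\[p^4x=p^2u+pw,\qquad p^2y=pTu+w.\]
\item[II] $c\ge4$, $k\ge4$, $q=p^4$. Here $M=(\Lambda/p^4)x\oplus(\Lambda/p^2)y$ and
\[M_2=\gen{px+y,\,p^2x,\,py},\qquad M_3=\gen{p^2x+pTy},\qquad M_4=0.\]
\item[III] $c\ge6$, $k\ge3$, $q=p^3$. Here $M=(\Lambda/p^3)x\oplus(\Lambda/p^3)y\oplus(\Lambda/p^2)z$. With $E=\gen{p^2x,py,pz}$ we put $M_6=0$ and
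\begin{gather*}
M_5=\gen{py},\qquad M_4=\gen{py,pz},\\
M_3=E+\gen{px+y+z},\qquad M_2=M_3+\gen{y+Tz}.
\end{gather*}
\end{description}

\emph{The groups $G_S$.} Let $Z\subseteq\Q/\Z$ have order $q$. Let $N^g=\Hom(M(\Lambda_g),Z)$, and let $N^g_j$ be the annihilator of $M(\Lambda_g)_{c+1-j}$. Put $M=M(\Lambda_S)$ and $N=\bigoplus_{g\in S}N^g$. The projections $\Lambda_S\to\Lambda_g$ give a pairing $(m,\xi)\mapsto\xi(m)$ that vanishes on $M_i\times N_j$ for $i+j>c$. Let $H=M\times N\times Z$ with the product
\[(m,\xi,\zeta)(m',\xi',\zeta')=(m+m',\ \xi+\xi',\ \zeta+\zeta'+\xi'(m)).\]
Then $[m,\xi]=\xi(m)$. Let $\tilde H_i$ be the set of all maps $\Z\to H$ of the form
\[t\mapsto\Bigl(\sum_j\tbinom tjm_j,\ \sum_j\tbinom tj\xi_j,\ \sum_j\tbinom tj\zeta_j\Bigr),\qquad0\le j\le c-i,\]
with $m_j\in M_{i+j}$, $\xi_j\in N_{i+j}$ and $\zeta_j\in Z$. A product $\binom tj\binom t{j'}$ is an integer combination of the $\binom tr$ with $r\le j+j'$. Hence the $\tilde H_i$ are groups under pointwise multiplication and form a Lazard series of length $c$. The shift $t\mapsto t+1$ is an automorphism $\sigma$ of $\tilde H_1$ that acts trivially on each $\tilde H_i/\tilde H_{i+1}$. So $G_S=\tilde H_1\rtimes\gen\sigma$ has class at most $c$, and $\gamma_2(G_S)\subseteq\tilde H_2$.

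The group $\tilde H_2$ has exponent dividing $q$: for odd $p$ this holds for $H$, and for $c=3$ the group $\tilde H_2$ has componentwise addition. Since $q$ divides the $\binom nj$, we have $\sigma^n=1$ and $H^n=1$, and \eqref{HP} gives $G_S\in\G_{c,n}$. We identify $H$ with the constant maps. Taking $i-1$ commutators of $\binom t{i-1}m$ with $\sigma$ shows that
\[M_i\subseteq\gamma_i(G_S),\qquad\text{and likewise}\qquad N_i\subseteq\gamma_i(G_S).\]
The distinguished element is $u$ in case I and $x$ in the other cases.

Assume $(*)$. From now on write $M'=M(\Lambda_{S'})\subseteq G_{S'}$, $M=M(\Lambda_g)$ and $N=N^g\subseteq G_S$, so that $M=\Hom(N,\Q/\Z)$. We shall find an additive map
\begin{equation}\label{alpha}
\alpha:\Lambda_{S'}\to\Lambda_g/p\qquad\text{with}\qquad\alpha(1)=1,\quad\alpha(Tv)=T\alpha(v).
\end{equation}
This gives the contradiction $1=\alpha(g\cdot g^{-1})=g\cdot\alpha(g^{-1})=0$. Below $v\in\Lambda_{S'}$, a star denotes an unspecified coefficient, and the coefficients $\alpha,\beta,\gamma,\delta$ are compared modulo $p$.

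\emph{Cases II and III.} Regard $U$ as a Lie ring by the Lazard correspondence. On abelian subgroups the sum is the group product, and on subgroups of class two the bracket is the commutator. Extend the inclusion of $Z\subseteq G_S$ into $\Q/\Z$ to an additive map $\chi:U\to\Q/\Z$. Define an additive map $\varphi:M'\to M$ by $\xi(\varphi m)=\chi[m,\xi]$. Since $[\gamma_i(U),\gamma_{c+1-i}(U)]=0$, it preserves the filtration. Moreover $\varphi(x)=x$.

In case II write $\varphi(vx)=\alpha(v)x+*y$ and $\varphi(vy)=*p^2x+\beta(v)y$. The condition $\varphi(v(px+y))\in M_2$ gives $\alpha=\beta$. The condition $\varphi(v(p^2x+pTy))\in M_3$ gives $\beta(Tv)=T\alpha(v)$. This is \eqref{alpha}.

In case III we have $\varphi(pvx)\equiv\alpha(v)px$ modulo $E$. From $p\varphi(vy)\in M_5$ we get $\varphi(vy)\equiv\beta(v)y$. From $p^2\varphi(vz)=0$ and $p\varphi(vz)\in M_4$ we get $\varphi(vz)\equiv\gamma(v)z$. Now preservation of $M_3$ gives $\alpha=\beta=\gamma$, and preservation of $M_2$ gives $\gamma(Tv)=T\beta(v)$. This is \eqref{alpha}.

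\emph{Case I.} Here $p=2$ is possible, so we work in the group. Extend $Z\to\Q/\Z$ to a character $\chi$ of the abelian group $\gamma_2(U)$. The function $\chi[m,\xi]$ is biadditive on $M_2'\times N$ and on $M'\times N_2$, and it vanishes on $M'_2\times N_2$. So it defines additive maps $\varphi:M_2'\to M_2$ and $\psi:M'/M_2'\to M/M_2$, with $\varphi(u)=u$. For a power $d>1$ of $p$ we have
\[[m^d,\xi]=[m,\xi]^d[m,\xi,m]^{\binom d2},\qquad[m,\xi^d]=[m,\xi]^d[m,\xi,\xi]^{\binom d2}.\]
The number $d/p$ divides $\binom d2$, and triple commutators are trilinear. So the two expressions are equal if $(d/p)m\in M_2'$ or $(d/p)\xi\in N_2$.

We apply this to $(m,d)=(vx,p^4)$ and $(m,d)=(vy,p^3)$, and to all $\xi$ with $p^3\xi\in N_2$. These $\xi$ form the annihilator of $p^3M_2=\gen{p^3u}$. Hence in both cases
\begin{equation}\label{cong}
\varphi(dm)\equiv d\,\psi(m)\pmod{\gen{p^3u}},
\end{equation}
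for any lift of $\psi(m)$ to $M$. By the orders of the generators we can write
\begin{align*}
\varphi(vu)&=\alpha(v)u+*w,&\varphi(vw)&=*p^2u+\beta(v)w,\\
\psi(vx)&=\gamma(v)x+*y,&\psi(vy)&=*p^2x+\delta(v)y.
\end{align*}
Since $p^5x$ and $p^4y$ lie in $\gen{p^3u}$, the two congruences \eqref{cong} read
\begin{align*}
p^2\alpha(v)u+p\beta(v)w&\equiv\gamma(v)(p^2u+pw),\\
p^2\alpha(Tv)u+p\beta(v)w&\equiv\delta(v)(p^2Tu+pw).
\end{align*}
So $\alpha=\gamma=\beta=\delta$ and $\alpha(Tv)=T\delta(v)$. This is \eqref{alpha}.
\end{proof}

\section{Multilinear laws as an obstruction}

If $p\le c$, the exponent forces multilinear laws on commutators. We show that they exclude a universal group, without determining all of them. The method of extracting such laws is that of \cite[Chapter 2]{VL93}. We use the following standard facts \cite[Chapter 5]{MKS66}. The Magnus map $x_i\mapsto1+X_i$ identifies $\gamma_r/\gamma_{r+1}$ of a free group with the part of degree $r$ of the free Lie ring. The free Lie ring is an additive direct summand of the free associative ring, and its multilinear part on $r$ letters has rank $(r-1)!$.

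Let $\A$ be the free associative ring on $X_1,X_2,\dots$ modulo all monomials with a repeated letter. For a finite nonempty set $E$ of indices let $L(E)\subseteq\A$ be spanned by the Lie monomials whose letters are exactly the $X_i$ with $i\in E$. Put $L(d)=L(\{1,\dots,d\})$. For distinct $i,j\in E$ we have
\begin{equation}\label{dec}
L(E)=\bigoplus[L(E_1),L(E_2)]\cong\bigoplus L(E_1)\otimes L(E_2),
\end{equation}
where the sum is over the partitions $E=E_1\cup E_2$ with $i\in E_1$ and $j\in E_2$. Indeed the summands span by the Jacobi identity, and the ranks agree. For a third index $l$ let $\pi_{ijl}$ be the projection onto the summands with $l\in E_1$.

\begin{lemma}\label{irred}
A subgroup $J\subseteq L(d)$ that is invariant under permutations of the letters and under all $\pi_{ijl}$ has the form $tL(d)$ with $t\in\Z$.
\end{lemma}
\begin{proof}
By an operator we mean an element of the unital ring generated by the $\pi_{ijl}$. The projection onto a single summand of \eqref{dec} is an operator. If $i,j,l\in E_1$, $f\in L(E_1)$ and $h\in L(E_2)$, then $\pi_{ijl}[f,h]=[\pi_{ijl}f,h]$ by the Jacobi identity. By induction $L(E)$ therefore has a basis of monomials for which all coordinate projections are operators.

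A monomial $e$ of degree at least $2$ contains some $[X_i,X_j]$. Its component in \eqref{dec} with $E_2=\{j\}$ is $[e',X_j]$, where $e'$ arises from $e$ by replacing $[X_i,X_j]$ by $X_i$. By induction some operator maps $e$ to a left-normed monomial. Hence if $t$ is a coordinate of an element of $J$, then $J$ contains $t$ times every left-normed monomial, and so $tL(d)\subseteq J$. Now let $t$ be the greatest common divisor of all these coordinates.
\end{proof}

Let $\Lambda$ be a commutative ring, $f,f'\in\Lambda\otimes L(E)$ and $h\in\Lambda\otimes L(E')$. In $\Lambda\otimes\A$ we have
\begin{equation}\label{comm}
(1+f)(1+f')=1+f+f',\qquad[1+f,1+h]=1+[f,h],
\end{equation}
and $[f,h]=0$ if $E$ meets $E'$. Order the index sets so that smaller sets come first. By collection, the group generated by the elements $1+\lambda X_i$ consists of the finite ordered products $\prod_E(1+f_E)$ with $f_E\in\Lambda\otimes L(E)$. The $f_E$ are unique.

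Let $\Phi$ be the free group on $x_1,x_2,\dots$, and define $\varepsilon:\Phi\to\A^\times$ by $x_i\mapsto1+X_i$. A \emph{law} is an element of $\Phi^n\gamma_{c+1}(\Phi)$. Put
\[I(E)=\{f\in L(E):1+f=\varepsilon(w)\text{ for some law }w\},\qquad I(d)=I(\{1,\dots,d\}).\]
These are subgroups with $nL(E)\subseteq I(E)$. They are closed under renaming of the letters, and $[I(E),L(E')]\subseteq I(E\cup E')$. For $f\in L(d)$ let $\hat f\in\gamma_d(\Phi)$ be obtained by replacing brackets by commutators and sums by products. Then $\varepsilon(\hat f)=1+f$.

\begin{lemma}\label{laws}
\begin{enumerate}
\item If $w$ is a law and $\varepsilon(w)=\prod_E(1+f_E)$, then $f_E\in I(E)$ for all $E$.
\item If $f\in I(d)$, then $\hat fh$ is a law for some $h\in\gamma_{d+1}(\Phi)$.
\item If $1\le j\le k$ and $d\ge p^j$, then $I(d)$ has an element that is divisible by $p^{k-j}$ and not by $p^{k-j+1}$.
\end{enumerate}
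\end{lemma}
\begin{proof}
(1) Let $E$ be the first set with $f_E\ne0$. Putting $x_i=1$ for $i\notin E$ gives a law with image $1+f_E$. Divide $w$ on the left by this law and continue.

(2) Take a law $w$ in $x_1,\dots,x_d$ with $\varepsilon(w)=1+f$. For $i=1,\dots,d$ in turn, replace $w$ by $w\cdot(w|_{x_i=1})^{-1}$. This does not change $\varepsilon(w)$, and the resulting law becomes trivial if any one variable is set to $1$. So every monomial in the Magnus expansion of $w-1$ contains all $d$ letters. Hence $w\in\gamma_d(\Phi)$, and its term of degree $d$ is $f$.

(3) Let $r=p^j$, and let $\Sigma_r$ be the sum of the products of $X_1,\dots,X_r$ in all orders. For $1\le i\le p^k$ the $p$-adic valuation of $\binom{p^k}i$ is $k-v_p(i)$. Therefore
\[\varepsilon\bigl((x_1\cdots x_r)^n\bigr)\equiv1+\tbinom nr\Sigma_r\pmod{p^{k-j+1}}.\]
By (1) and induction on $|E|$, the last factor of this element gives $f\in I(r)$ with $f\equiv\binom nr\Sigma_r$. Take $[f,X_{r+1},\dots,X_d]$. Its terms ending in $X_{r+1}\cdots X_d$ have the same coefficients as $f$.
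\end{proof}

\begin{lemma}\label{choice}
Let $p\le c$. If $p=2$, assume $k\ge2$ and $c\ge4$. Then there are $m,d\ge1$ such that, with $J=\{f\in L(d):mf\in I(d)\}$:
\begin{enumerate}
\item[(a)] for every $U\in\G_{c,n}$ the map $x\mapsto x^m$ induces a homomorphism $\mu:\gamma_d(U)/\gamma_{d+1}(U)\to U$;
\item[(b)] $\hat f^m$ is a law for every $f\in J$;
\item[(c)] $J$ is not of the form $tL(d)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Case 1: $k\ge2$ and $c\ge p^2$.} Take $m=1$ and $d=c$. Then (a) is trivial and (b) is Lemma~\ref{laws}(2). If $J=tL(c)$, then $t$ divides $n$, and by Lemma~\ref{laws}(3) it divides $p^{k-2}$. So $[x_1,\dots,x_c]^{p^{k-2}}$ would be a law.

Consider the commutative ring $(\Z/p^{k-1})[Y_2,\dots,Y_c]/(Y_2^2,\dots,Y_c^2)$. Form the semidirect product of its additive group with the multiplicative group generated by the $1+Y_i$. This group has class at most $c$. For $h=\prod(1+a_iY_i)$ we have $h^t=\prod(1+ta_iY_i)$. By induction on $k$, every power sum $\sum_{0\le t<p^k}t^r$ is divisible by $p^{k-1}$. Hence $\sum_{0\le t<n}h^t=0$, and the group has exponent dividing $n$. But the commutator of the ring element $1$ with $1+Y_2,\dots,1+Y_c$ is $Y_2\cdots Y_c$, of order $p^{k-1}$. This proves (c).

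\emph{Case 2: $k=1$ or $c<p^2$.} Now $p$ is odd. Take $m=p^{k-1}$. If $w$ is a word in $x_1,\dots,x_p$, then $\varepsilon(w^n)\equiv1+\binom np(\varepsilon(w)-1)^p$ modulo $n$, and $(\varepsilon(w)-1)^p\in\Z\Sigma_p$. So $I(p)\subseteq\Z m\Sigma_p+n\A$. The element $[X_1,\dots,X_p]$ is not a multiple of $\Sigma_p$ modulo $p$, since it contains $X_1X_2X_3\cdots X_p$ and not $X_1X_3X_2X_4\cdots X_p$. Hence $mL(p)\not\subseteq I(p)$.

Let $d$ be maximal with $mL(d)\not\subseteq I(d)$. Then $p\le d\le c$. By Lemma~\ref{laws}(3) with $j=1$ we have $pL(d)\subsetneq J\subsetneq L(d)$. This gives (c).

\emph{Claim.} If $r\ge p$, $w\in\gamma_r(\Phi)$, $h\in\gamma_{r+1}(\Phi)$, and $w^mh$ is a law, then $h\in\gamma_{r+1}(\Phi)^m\gamma_{c+1}(\Phi)$.

This is trivial for $k=1$, so let $k\ge2$ and $c<p^2$. Let $K$ be the kernel of the Magnus map taken modulo $m$ and modulo terms of degree greater than $c$. The number $m$ divides $\binom ni$ for $0<i<p^2$ and $\binom mi$ for $0<i<p$. So $K$ contains all laws and all $m$-th powers of elements of $\gamma_p(\Phi)$. In particular $h\in K$. An element of $K\cap\gamma_s(\Phi)$ has a term of degree $s$ that is divisible by $m$ in the free Lie ring. Thus $K\cap\gamma_s\subseteq\gamma_s^m\,(K\cap\gamma_{s+1})$ for $s\ge p$, and the Claim follows.

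Let $r>d$. By Lemma~\ref{laws}(2), for every $w\in\gamma_r(\Phi)$ there is an $h\in\gamma_{r+1}(\Phi)$ such that $w^mh$ is a law. The Claim and downward induction on $r$ show that $w^m$ is a law for all $w\in\gamma_{d+1}(\Phi)$. One more application, with $w=\hat f$, gives (b). For (a) apply \eqref{HP} to $x,y\in\gamma_d(U)$, where we may assume $m>1$. For $j\ge p$ we have $\tau_j\in\gamma_{dp}(U)=1$. For $2\le j<p$ we have $\tau_j\in\gamma_{d+1}(U)$, and $m$ divides $\binom mj$.
\end{proof}

\begin{theorem}\label{neglaw}
Let $p\le c$. If $p=2$, assume $k\ge2$ and $c\ge4$. Then $\G_{c,p^k}$ has no countable universal group.
\end{theorem}
\begin{proof}
Take $m,d,J$ from Lemma~\ref{choice}. By Lemma~\ref{irred} we have $d\ge3$, and after renaming the letters there is an $f\in J$ with $f'=\pi_{123}f\notin J$. Put $f''=f-f'$. So $f'$ is a sum of brackets of two monomials of which one contains $X_1,X_3$ and the other contains $X_2$. In $f''$ one monomial contains $X_1$ and the other contains $X_2,X_3$.

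Let $\Gamma_S$ be the group generated by the $1+\lambda X_i$ with $\lambda\in\Lambda_S$ and $i\le d$. Let $G_S$ be its largest quotient in $\G_{c,n}$. By \eqref{comm} the products $\prod(1+f_E)$ with $f_E\in\Lambda_SI(E)$ form a subgroup of $\Gamma_S$. It contains every value of a law. Indeed such a value is the image of $\varepsilon(w)$, for some law $w$, under a ring homomorphism $X_j\mapsto\lambda_jX_{i_j}$, and Lemma~\ref{laws}(1) applies.

For $g\in S$ there is an additive map $\Lambda_S\to\Z/n$ with $e_g\mapsto1$. Since $mf'\notin I(d)\supseteq nL(d)$, it follows that $e_gmf'\notin\Lambda_SI(d)$. Therefore
\begin{equation}\label{nontriv}
(1+e_gf')^m\ne1\quad\text{in }G_S .
\end{equation}
The distinguished tuple consists of $1+X_1$, $z_0=1+X_3$, $z_1=1+TX_3$ and $\bar y=(1+X_4,\dots,1+X_d)$.

Assume $(*)$. Put $a_v=1+vX_1\in G_{S'}$ for $v\in\Lambda_{S'}$, and $b_w=1+wX_2\in G_S$ for $w\in\Lambda_S$. We evaluate Lie polynomials in the graded Lie ring $\bigoplus_r\gamma_r(U)/\gamma_{r+1}(U)$, and we write the image of $\mu$ additively. By Lemma~\ref{choice}(b) we have $\mu f'=-\mu f''$ for all arguments from $U$. Consider the biadditive map
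\[\beta(v,w)=\mu f'(a_v,b_w,z_0,\bar y).\]
By \eqref{comm} in $G_{S'}$, a monomial that contains $X_1,X_3$ and not $X_2$ has the same value at $(a_{Tv},z_0,\bar y)$ as at $(a_v,z_1,\bar y)$. The corresponding statement for $b_w$ holds in $G_S$. Hence
\begin{align*}
\beta(Tv,w)&=\mu f'(a_v,b_w,z_1,\bar y)=-\mu f''(a_v,b_w,z_1,\bar y)\\
&=-\mu f''(a_v,b_{Tw},z_0,\bar y)=\beta(v,Tw).
\end{align*}
It follows that $\beta(1,e_g)=\beta(g^{-1},g\,e_g)=0$. But $a_1$ belongs to the distinguished tuple, so $\beta(1,e_g)$ can be computed in $G_S$. It is the element \eqref{nontriv}, a contradiction.
\end{proof}

\section{$c$-nilpotent groups of exponent $n$}

\begin{theorem}\label{main}
For $c\ge1$ and $n\ge2$ the following are equivalent.
\begin{enumerate}
\item Every factor $p^k$ in the prime factorization of $n$ satisfies \eqref{list}.
\item There is a countable $G_0\in\G_{c,n}$ with an expansion $G_0^U$ by predicates for a Lazard series such that
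\begin{enumerate}
\item[(a)] $G_0^U$ is $\aleph_0$-categorical and has a stationary independence relation, and
\item[(b)] every countable $G\in\G_{c,n}$ has an extensive embedding into $G_0$. In particular $\Aut(G_0)$ is universal for all these groups $\Aut(G)$.
\end{enumerate}
\item The theory of $\G_{c,n}$ has an $\aleph_0$-categorical model companion.
\item $\G_{c,n}$ has a countable universal group.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. A group in $\G_{c,n}$ is the direct product of its Sylow subgroups, and its automorphism group is the product of theirs. Independence can be defined componentwise. So we may assume $n=p^k$. For $n=2$ all groups are abelian, and we may assume $c=1$.

By Corollary~\ref{lazard}, Corollary~\ref{ctwo} or Theorem~\ref{cthree} we have a class $\J$ of groups with Lazard series that has a bounded notion of strong embedding. Let $G_0^U$ be its rich structure. Every $G\in\G_{c,n}$ becomes a member of $\J$ by a series of characteristic subgroups: we take \eqref{canon} if $p=2$ and $c=3$, and the lower central series otherwise. This does not change $\Aut(G)$. Now apply Theorems~\ref{sir} and~\ref{katetov} and the theorem of Ryll-Nardzewski.

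$(2)\Rightarrow(3)$. The theory of $G_0$ is $\aleph_0$-categorical, and it has the same universal consequences as the theory of $\G_{c,n}$. By \cite{Sar73} every countable $\aleph_0$-categorical theory without finite models has an $\aleph_0$-categorical model companion.

$(3)\Rightarrow(4)$. Every countable $G\in\G_{c,n}$ embeds into a countably infinite model of the model companion, and there is only one such model.

$(4)\Rightarrow(1)$. The Sylow $p$-subgroup of a universal group is universal in $\G_{c,p^k}$. Suppose that $p^k$ violates \eqref{list}. If $p>c$, then Theorem~\ref{negchain} applies. If $p\le c$ is odd, then Theorem~\ref{neglaw} applies. If $p=2$, then either $k\ge2$ and $c\ge4$, and Theorem~\ref{neglaw} applies, or $c=3$ and $k\ge7$, and Theorem~\ref{negchain} applies.
\end{proof}

Groups of exponent $3$ have class at most $3$. So the pair $(c,n)=(3,3)$ gives:

\begin{cor}
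There is no countable universal group of exponent $3$, and the model companion of \cite{IMT26} is not $\aleph_0$-categorical.
\end{cor}

\end{document}
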